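\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,algorithm,hyperref}

\newtheorem{propo}{Proposition}
\newtheorem{thm}[propo]{Theorem}
\newtheorem{coro}[propo]{Corollary}
\newtheorem{lemma}{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\cX}{\mathcal X}
\newcommand{\cN}{\mathcal N}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Minimax Rates for the Optimal Value of a Linear Bandit}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In a $d$-dimensional linear bandit, estimating the reward of the best action can be cheaper than finding that action. The saving is a factor of $d$ on the Euclidean ball and a factor of $\ln d$ on the hypercube. It was open whether any action set is harder than the hypercube, and the bounds for the natural sets between the ball and the cube had polynomial gaps. We settle these questions. A random subset of the hypercube requires order $d^2/\eps^2$ samples for accuracy $\eps$, so in the worst case there is no saving at all. On the $\ell_q$ ball with $2<q\le\infty$, the sample complexity at fixed confidence is of order $d^{2-2/q}/(\eps^2\min\{q,\ln d\})$, and we determine it at every confidence level. On a product of $m$ Euclidean balls of dimension $k$, it is of order $(m^2/\eps^2)(1/\ln m+k/\ln^2m)$. The estimators use unbiased estimates of smooth approximations to the value. All lower bounds hold against adaptive learners.
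\end{abstract}

\section{Introduction}

Before paying to search a large family of options, it is useful to know how good the best option is. In a linear bandit this number is the support function of the action set, evaluated at an unknown parameter. For a symmetric action set it is a norm, and the task is to estimate that norm from noisy linear measurements chosen in the dual unit ball.

Maiti, Xu and Jamieson \cite{MXJ26} showed that order $d/\eps^2$ samples estimate the optimal value on the Euclidean ball, whereas finding an $\eps$-optimal action takes order $d^2/\eps^2$. They asked whether the same bound holds for every action set. Meisami \cite{Mei26} showed that it does not: the hypercube requires order $d^2/(\eps^2\ln d)$ samples. That work leaves open whether any set is harder than the hypercube. It also leaves polynomial gaps for $\ell_q$ balls and for products of balls, and a range of confidence levels for the hypercube itself \cite[Section~8]{Mei26}. We close each of these gaps.

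\bigskip\noindent{\bf Problem formulation.}
A compact set $\cX\subset\R^d$ that spans $\R^d$ is known, and $\theta\in\R^d$ is unknown and unrestricted. In round $t=1,\dots,T$, the learner chooses $x_t\in\cX$ using its past observations and private randomness. It then observes
\[
Y_t=\langle x_t,\theta\rangle+Z_t,
\]
where the $Z_t$ are independent standard Gaussians. After round $T$ it outputs an estimate $\widehat h$ of the {\em optimal value}
\[
h(\theta)=\max_{x\in\cX}\langle x,\theta\rangle .
\]
The learner is {\em $(\eps,\delta)$-correct} if $\Prob_\theta(|\widehat h-h(\theta)|>\eps)\le\delta$ for every $\theta$. We write $T^*(\cX,\eps,\delta)$ for the least $T$ that admits such a learner. Throughout,
\[
0<\eps\le1,\qquad 0<\delta\le1/4,\qquad \xi=\ln(1/\delta).
\]

\bigskip\noindent{\bf Contributions.}
Table~\ref{tab} lists our results at fixed confidence.

We first find the worst case over all action sets, and over all sets of a given size $S\ge d^4$ (Section~\ref{sec:worst}). It is attained by a random subset of the hypercube, on which the plug-in estimator is already optimal.

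We next find the rate on the $\ell_q$ ball for $q>2$, jointly in $d$, $q$, $\eps$ and $\delta$ (Section~\ref{sec:lq}). Two savings combine. Measuring only a random subset of the coordinates saves a factor $d^{2/q}$, and correcting the bias saves a further factor $\min\{q,\ln d\}$. The optimal learner is not adaptive.

Finally we treat products of Euclidean balls (Section~\ref{sec:prod}). When the blocks are large, polynomial approximation saves a factor $\ln^2m$ there, in place of the familiar $\ln m$.

\begin{table}[h]
\centering
\begin{tabular}{lll}
\toprule
Action set & Order of $\eps^2\,T^*$ & Source\\
\midrule
Euclidean ball & $d$ & \cite{MXJ26,Mei26}\\
Hypercube & $d^2/\ln d$ & \cite{Mei26}\\
Worst set in $\R^d$ & $d^2$ & Corollary~\ref{cor:worst}\\
Worst set of $S\ge d^4$ actions & $d\min\{d,\ln S\}$ & Corollary~\ref{cor:worst}\\
$\ell_q$ ball, $2<q\le\infty$ & $d^{2-2/q}/\min\{q,\ln d\}$ & Theorems~\ref{thm:lqub}, \ref{thm:lqlb}\\
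Product of $m$ balls in $\R^k$ & $m^2/\ln m+m^2k/\ln^2m$ & Theorems~\ref{thm:produb}, \ref{thm:prodlb}\\
\bottomrule
\end{tabular}
\caption{Sample complexity of estimating the optimal value, for $\delta=1/4$ and $d,m\ge2$.}
\label{tab}
\end{table}

\bigskip\noindent{\bf Related work.}
The closest work is \cite{Mei26}. Its lower bound for the hypercube changes a moment-matching prior one coordinate at a time. It relies on the fact that no action can favor one coordinate of the cube over another. On an $\ell_q$ ball the learner can move its effort between coordinates in response to the data. We keep the coordinatewise replacement, but choose priors whose likelihood ratio is bounded on {\em every} transcript, in the manner of pure differential privacy \cite{DMNS06}. Adaptivity then plays no role, and the dependence on $\delta$ follows at once. Like \cite{Mei26}, we use Hadamard designs to measure many coordinates in parallel.

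Lepski, Nemirovski and Spokoiny \cite{LNS99} estimated nonsmooth functionals through unbiased estimates of a trigonometric approximation, and proved lower bounds with priors that match moments. The method was sharpened for $\ell_1$ and $\ell_r$ norms of a Gaussian mean in \cite{CL11,CCT20}, and developed for discrete distributions in \cite{JVHW15,WY16}. Our bias corrections and Lemma~\ref{lem:moments} are versions of it. In those works the learner does not choose the observations.

Measuring smaller subsamples at higher precision is the idea behind multilevel Monte Carlo \cite{Gil08} and precision sampling \cite{AKO11}. Our worst-case bound is a soft-covering argument \cite{Wyn75,HV93}, with the difficulty that the learner knows the code and chooses the channel. Information bounds for adaptive linear measurements appear in \cite{ACD13}. Value estimation has also been compared with optimization for contextual bandits \cite{KVB20} and for noiseless queries \cite{Kri26}.

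\bigskip\noindent{\bf Notations.}
We write $[d]=\{1,\dots,d\}$, $x_+=\max\{x,0\}$ and $B_q^d=\{x\in\R^d:\|x\|_q\le1\}$. The letter $Z$ denotes a standard Gaussian variable. The letters $c,C$ denote positive absolute constants that may change from line to line. We write $A\lesssim B$ for $A\le CB$, and $A\asymp B$ when also $B\lesssim A$. The standard concentration inequalities we use are in \cite{BLM13}.

\section{Estimating the optimal value from samples}

We use two earlier results. For every compact spanning set $\cX\subset\R^d$,
\begin{equation}\label{eq:general}
\frac{d\,\xi}{\eps^2}\;\lesssim\;T^*(\cX,\eps,\delta)\;\lesssim\;\frac{d^2+d\,\xi}{\eps^2}
\end{equation}
by \cite[Proposition~6]{Mei26}. On the Euclidean ball,
\begin{equation}\label{eq:ball}
T^*(B_2^d,\eps,\delta)\;\lesssim\;\frac{d\,\xi}{\eps^2}
\end{equation}
by \cite[Theorem~8]{MXJ26}; see also \cite[Theorem~3]{Mei26}.

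\subsection{Estimating $h(\theta)$ on the worst action set}\label{sec:worst}

\subsubsection{The plug-in estimator}

The plug-in estimator evaluates $h$ at a least squares estimate of $\theta$. The following guarantee is standard, and we recall its proof in Section~\ref{sec:pfplug}.

\begin{propo}\label{prop:plug}
If $\cX$ has at most $S$ elements, then $T^*(\cX,\eps,\delta)\lesssim d(\ln S+\xi)/\eps^2$.
\end{propo}

\subsubsection{A matching lower bound}

On the hypercube the plug-in estimator can be improved, because the value is a sum of one-dimensional terms whose biases can be corrected separately. A random subset has no such structure. The value is large when $\theta$ points toward one of the actions, and smaller by a constant factor when $\theta$ points toward a typical vertex. We show that these two cases are hard to tell apart.

\begin{thm}\label{thm:worst}
There are absolute constants $c,d_0$ such that the following holds for $d\ge d_0$ and $d^4\le S\le2^{d/2}$. Let $\cX$ consist of $S$ independent uniform points of $\{\pm1\}^d$. With probability at least $1-2e^{-d^3}$, the set $\cX$ spans $\R^d$ and, for all $\eps$ and $\delta$,
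\[
T^*(\cX,\eps,\delta)\;\ge\;\frac{c\,d\ln S}{\eps^2}.
\]
\end{thm}

The proof is in Section~\ref{sec:pfworst}. Combining it with \eqref{eq:general} and Proposition~\ref{prop:plug} gives the worst-case rate. For $d<d_0$, the bounds \eqref{eq:general} suffice.

\begin{coro}\label{cor:worst}
For every $d$ and every $S\ge d^4$,
\[
\sup_{|\cX|\le S}T^*(\cX,\eps,\delta)\asymp\frac{d\,(\min\{d,\ln S\}+\xi)}{\eps^2},
\qquad
\sup_{\cX}T^*(\cX,\eps,\delta)\asymp\frac{d^2+d\,\xi}{\eps^2}.
\]
\end{coro}

\subsection{Estimating $h(\theta)$ on $\ell_q$ balls}\label{sec:lq}

Let $2<q\le\infty$ and $1/r=1-1/q$, so that $1\le r<2$. For $\cX=B_q^d$ we have $h(\theta)=\|\theta\|_r$. Put
\begin{equation}\label{eq:rate}
\kappa=1-\frac2q,\qquad N=\max\Big\{1,\frac d\xi\Big\},\qquad K=\min\{q,\ln(eN)\},\qquad
\mathcal R=\frac{d\,\xi}{\eps^2}\cdot\frac{N^{\kappa}}{K}.
\end{equation}
When $\xi\le d$, the last quantity is $\mathcal R=d^{2-2/q}\xi^{2/q}/(\eps^2K)$.

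\subsubsection{A multilevel estimator with bias correction}

An action supported on $s$ coordinates can have entries $\pm s^{-1/q}$. Measuring $s$ coordinates at noise level $\sigma$ therefore costs about $s^{2/q}/\sigma^2$ rounds (Lemma~\ref{lem:parallel}). We measure all coordinates coarsely, and estimate the resulting bias on smaller and smaller subsets measured more and more precisely. At the finest level we reduce the bias further by deconvolution. This multiplies the variance by $e^K$, so the subset must be $e^K$ times larger. Since $K\le q$, the cost grows only by $e^{2K/q}\le e^2$.

Assume $\xi\le d$. For $j\ge0$ define
\[
\sigma_j=2^j\sqrt K,\qquad t_j=j\sigma_j,\qquad s_j=\min\big\{d,\lceil e^K\xi\,4^j(j+1)^4\rceil\big\},
\]
and let $J$ be the first index with $s_J=d$. To suppress noise on small coordinates, we use the thresholded functions
\[
\psi_j(y)=\min\{|y|,\,2(|y|-t_j)_+\},\qquad \Phi_j=\psi_j^r,\qquad
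D_j(y)=\Phi_j(y)-\E\,\Phi_{j+1}(y+\sqrt3\,\sigma_jZ).
\]
Note that $\Phi_0(y)=|y|^r$. Let $c_r$ be the constant in the identity
\begin{equation}\label{eq:fourier}
|y|^r=c_r\int_0^\infty\frac{1-\cos\omega y}{\omega^{1+r}}\,d\omega .
\end{equation}
The correction that removes the bias at frequencies $\omega\le1$ is
\[
\rho(y)=-c_r\int_0^1\big(e^{K\omega^2/2}-1\big)\frac{\cos\omega y}{\omega^{1+r}}\,d\omega .
\]

\begin{algorithm}[h]
\caption{Value estimator for $B_q^d$}\label{alg:lq}
Let $\eta=c\,\eps$ for a small absolute constant $c$. Put $a=\eta d^{-1/r}$ and $u=\theta/a$.
\begin{enumerate}
\item For $j=0,\dots,J$, independently:
\begin{enumerate}
\item Split $[d]$ into $s_j$ groups whose sizes differ by at most one. Draw one index $i(G)$ uniformly from each group $G$.
\item Obtain independent observations $Y_G\sim\cN(u_{i(G)},\sigma_j^2)$.
\item For a function $g$, write $\widehat E_jg=\sum_G\frac{|G|}{d}\,g(Y_G)$.
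\end{enumerate}
\item Set $\widehat\mu=\widehat E_0\rho+\sum_{j<J}\widehat E_jD_j+\widehat E_J\Phi_J$, and output $\widehat h=\eta\,(\widehat\mu_+)^{1/r}$.
\end{enumerate}
\end{algorithm}

\begin{thm}\label{thm:lqub}
For every $d$ and every $2<q\le\infty$, we have $T^*(B_q^d,\eps,\delta)\lesssim\kappa^{-5}\,\mathcal R$. For $\xi\le d$ this bound is achieved by Algorithm~\ref{alg:lq}.
\end{thm}

The proof is in Section~\ref{sec:pflqub}. The actions of Algorithm~\ref{alg:lq} do not depend on the observations. By contrast, at $q=2$ every non-adaptive learner loses a factor $\ln d$ \cite[Theorem~3]{Mei26}.

\subsubsection{A matching lower bound}

\begin{thm}\label{thm:lqlb}
For every $d$ and every $2<q\le\infty$, we have $T^*(B_q^d,\eps,\delta)\gtrsim\kappa^2\,\mathcal R$.
\end{thm}

The proof is in Section~\ref{sec:pflqlb}. Thus $\mathcal R$ is the minimax rate, uniformly over $q$ bounded away from $2$. For $q=\infty$ we have $J=0$, and Algorithm~\ref{alg:lq} plays only vertices. With \eqref{eq:general} for $\xi>d$, this gives the rate on the hypercube at every confidence level. The range $d^{1-o(1)}\le\xi\le d$ was left open in \cite{Mei26}.

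\begin{coro}
For $\cX=\{\pm1\}^d$ and for $\cX=[-1,1]^d$, we have $T^*(\cX,\eps,\delta)\asymp d\,\xi N/(\eps^2\ln(eN))$.
\end{coro}

\subsection{Estimating $h(\theta)$ on products of balls}\label{sec:prod}

Let $\cX=(B_2^k)^m$, so that $d=mk$ and $h(\theta)=\sum_{i=1}^m\|\theta_i\|_2$ with $\theta_i\in\R^k$. For this family we take $\delta=1/4$ and $K=\ln(em)$.

\subsubsection{An estimator based on polynomial approximation}

Measuring a block of norm $L$ along a standard Gaussian vector, with unit noise, gives $Y\sim\cN(0,1+L^2)$. The estimate $\sqrt{\pi/2}\,|Y|$ has bias $\sqrt{1+L^2}-L$. We approximate this bias by a polynomial of degree of order $K$ in the variable $(1+L^2/2)^{-1}$, and subtract an unbiased estimate of that polynomial. Lemma~\ref{lem:scale} constructs the resulting function $\Psi$. Blocks of large norm need more than one direction, so we first locate them with a pilot estimate.

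\begin{algorithm}[h]
\caption{Value estimator for $(B_2^k)^m$}\label{alg:prod}
Let $\eta=c\,\eps$ for a small absolute constant $c$. Put $a=\eta K/m$, $u_i=\theta_i/a$, $L_i=\|u_i\|_2$ and $k'=\lceil2k+3\ln(16m)\rceil$. In steps 2 and 3, a measurement of block $i$ along a unit vector $e$ returns $\cN(\langle e,u_i\rangle,1)$.
\begin{enumerate}
\item Use \eqref{eq:ball} in every block to obtain $\widetilde L_i$ with $\Prob(|\widetilde L_i-L_i|>\sqrt K)\le1/(16m)$.
\item If $\widetilde L_i\le K^2$, draw $g\sim\cN(0,I_k)$. Stop and output $0$ if $\|g\|_2^2>k'$. Otherwise average $k'$ measurements along $g/\|g\|_2$, multiply by $\|g\|_2$, and add independent noise to obtain $Y=\langle g,u_i\rangle+Z$. Set $\widehat L_i=\Psi(Y)$.
\item If $\widetilde L_i>K^2$, let $j=\min\{k,\lceil\widetilde L_i^2\rceil\}$ and draw a uniformly random orthonormal $j$-frame. Average $\lfloor k/j\rfloor$ measurements along each of its vectors to obtain $V\in\R^j$. With $\tau^2=1/\lfloor k/j\rfloor$, set
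\[
U=\frac kj\big(\|V\|_2^2-j\tau^2\big),\qquad \widehat L_i=\frac{\widetilde L_i}2+\frac{U}{2\widetilde L_i}.
\]
\item Output $\widehat h=a\sum_i\widehat L_i$.
\end{enumerate}
\end{algorithm}

\begin{thm}\label{thm:produb}
For all $m,k\ge1$, Algorithm~\ref{alg:prod} gives
\[
T^*\big((B_2^k)^m,\eps,1/4\big)\;\lesssim\;\frac{m^2}{\eps^2}\Big(\frac1{\ln(em)}+\frac{k}{\ln^2(em)}\Big).
\]
\end{thm}

The proof is in Section~\ref{sec:pfprodub}.

\subsubsection{A matching lower bound}

\begin{thm}\label{thm:prodlb}
For all $m,k\ge1$,
\[
T^*\big((B_2^k)^m,\eps,1/4\big)\;\gtrsim\;\frac{m^2}{\eps^2}\Big(\frac1{\ln(em)}+\frac{k}{\ln^2(em)}\Big).
\]
\end{thm}

The proof is in Section~\ref{sec:pfprodlb}. In particular, the cost is superlinear in $d$ whenever $m\to\infty$. This was known for $m\gg\sqrt{d\ln d}$ \cite{Mei26}.

\section{Proof}

\subsection{Auxiliary lemmas}

\subsubsection{A lemma on parallel measurements}

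\begin{lemma}\label{lem:parallel}
Let $e_1,\dots,e_s\in\R^d$ and $\alpha>0$ satisfy $\alpha\sum_i\pm e_i\in\cX$ for all choices of signs. For any $\sigma>0$, at most $2s+(\alpha\sigma)^{-2}$ rounds suffice to produce independent observations $\cN(\langle e_i,\theta\rangle,\sigma^2)$, $i\in[s]$.
\end{lemma}

\begin{proof}
Take a Hadamard matrix $H$ of order $s'\in[s,2s)$. For each $t\in[s']$, play $\alpha\sum_{i\le s}H_{ti}e_i$ exactly $R=\lceil1/(s'\alpha^2\sigma^2)\rceil$ times. The columns of $H$ are orthogonal, so the least squares estimates of the $\langle e_i,\theta\rangle$ are independent and have variance $1/(Rs'\alpha^2)\le\sigma^2$. Add independent Gaussian noise to make the variance $\sigma^2$.
\end{proof}

\subsubsection{Lemmas on polynomial approximation}

\begin{lemma}\label{lem:scale}
For every $K\ge1$ there is a function $\Psi$ such that, for all $L\ge0$ and $Y\sim\cN(0,1+L^2)$,
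\[
|\E\Psi(Y)-L|\lesssim1/K,\qquad \E\Psi(Y)^2\lesssim L^2+e^{K/2}.
\]
\end{lemma}

\begin{proof}
Let $\beta(L)=\sqrt{1+L^2}-L$, so that $|\beta'(L)|\le1/(1+L^2)$. Put $L=\sqrt2\,|\tan\vartheta|$ and $w=(1+L^2/2)^{-1}=\cos^2\vartheta$. As a function of $\vartheta$, the bias $\beta$ is even, $\pi$-periodic and $\sqrt2$-Lipschitz.

Jackson's theorem \cite{DL93} states that an even $2\pi$-periodic $1$-Lipschitz function is within $C/(n+1)$ of a cosine polynomial of degree at most $n$. Take $n=\lfloor K/10\rfloor$. Since $\cos2\vartheta=2w-1$, there is a polynomial $P(w)=\sum_{j\le n}p_jw^j$ with $|P(w)-\beta(L)|\lesssim1/K$ for all $L$.

Let $\mathsf T_j$ be the Chebyshev polynomials. As $P$ is bounded by $C$ on $[0,1]$, its coefficients in the basis $\mathsf T_j(2w-1)$ are bounded by $2C$. The absolute values of the coefficients of $\mathsf T_j(2w-1)$ sum to $\mathsf T_j(3)\le6^j$. Hence $\sum_j|p_j|\lesssim6^n$.

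Let $\Gamma_j$ be a sum of $j$ independent standard exponential variables, and define
\[
g_j(y)=\E\big[e^{\Gamma_j/2}\cos(y\sqrt{\Gamma_j})\big].
\]
Then $|g_j|\le2^j$ and $\E g_j(Y)=\E e^{-\Gamma_jL^2/2}=w^j$. Set $\Psi(y)=\sqrt{\pi/2}\,|y|-\sum_jp_jg_j(y)$. Its mean is $L+\beta(L)-P(w)$, and the subtracted term is bounded by $C\,12^n\le Ce^{K/4}$.
\end{proof}

The next lemma is the dual form of Bernstein's lower bound for approximating $|x|^r$. We prove it because we need its dependence on the exponent.

\begin{lemma}\label{lem:moments}
For every integer $n\ge2$ there are nonnegative measures $\lambda_0,\lambda_1$ on $[0,1]$, each of mass at most $5$, whose moments of orders $0,\dots,n$ agree and which satisfy
\[
\int y^s\,d(\lambda_1-\lambda_0)\;\ge\;(1-s)(2n)^{-2s}\qquad\text{for all }0<s<1.
\]
\end{lemma}

\begin{proof}
For $j=0,\dots,n$ let $y_j=n^{-2}+(1-n^{-2})\sin^2(j\pi/(2n))$, and let $l_j$ be the Lagrange basis polynomials for these nodes. Let $\lambda_1$ and $\lambda_0$ be the positive and negative parts of the signed measure
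\[
\lambda=\sum_jl_j(0)\,\delta_{y_j}-\delta_0,
\]
where $\delta_y$ is the point mass at $y$. This measure annihilates polynomials of degree at most $n$.

The polynomial $P(y)=\mathsf T_n\big((1+n^{-2}-2y)/(1-n^{-2})\big)$ satisfies $P(y_j)=(-1)^j$, which is also the sign of $l_j(0)$. Therefore
\[
\sum_j|l_j(0)|=P(0)\le\Big(\frac{n+1}{n-1}\Big)^n\le9,
\]
and each part of $\lambda$ has mass at most $5$.

For $t>0$, the interpolation error of $y\mapsto1/(y+t)$ is $(y+t)^{-1}\prod_j\frac{y_j-y}{y_j+t}$. Evaluating it at $0$ gives
\[
\int\frac{y}{y+t}\,d\lambda(y)=\prod_j\frac{y_j}{y_j+t}\ge e^{-4n^2t}.
\]
Here we used $y_j\ge n^{-2}(1+3j^2/4)$, which implies $\sum_j1/y_j\le4n^2$. Finally, $y^s=\frac{\sin\pi s}{\pi}\int_0^\infty\frac{y}{y+t}t^{s-1}dt$, so
\[
\int y^s\,d\lambda\ge\frac{\sin\pi s}{\pi}\,\Gamma(s)(2n)^{-2s}=\frac{(2n)^{-2s}}{\Gamma(1-s)}\ge(1-s)(2n)^{-2s}.\qedhere
\]
\end{proof}

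\subsubsection{Lemmas on adaptive learners}

The {\em transcript} of a learner consists of its private randomness, actions and observations. Let $P_\theta$ be its law. The rule for choosing actions does not involve $\theta$, so
\begin{equation}\label{eq:lik}
\frac{dP_\theta}{dP_0}=\exp\Big(\Big\langle\sum_tY_tx_t,\theta\Big\rangle-\frac12\theta^\top A\theta\Big),
\qquad A=\sum_{t=1}^Tx_tx_t^\top .
\end{equation}
Split the coordinates into $m$ blocks of size $k$, and let $A^{(i)}$ be the $i$th diagonal block of $A$. For probability measures $\pi_0,\pi_1$ on $\R^k$, a vector $s\in\R^k$ and a positive semidefinite matrix $V$, define
\[
F_b(s,V)=\int\exp\big(\langle s,z\rangle-z^\top Vz/2\big)\,d\pi_b(z)\;\in(0,\infty],\qquad b\in\{0,1\}.
\]
The following is a form of the method of two fuzzy hypotheses \cite{Tsy09}.

\begin{lemma}\label{lem:path}
Suppose that a function $\Lambda$ and a number $h_0$ satisfy the following.
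\begin{enumerate}
\item[(i)] $F_0(s,V)\le e^{\Lambda(V)}F_1(s,V)$ for all $s$ and $V$.
\item[(ii)] $\sum_i\Lambda(A^{(i)})\le\xi/4$ for all $x_1,\dots,x_T\in\cX$.
\item[(iii)] $\pi_0^{\otimes m}(h>h_0-2\eps)\le1/4$ and $\pi_1^{\otimes m}(h<h_0+2\eps)\le\delta/4$.
\end{enumerate}
Then $T^*(\cX,\eps,\delta)>T$.
\end{lemma}

\begin{proof}
Let $Q_b=\int P_\theta\,d\pi_b^{\otimes m}(\theta)$, and fix a transcript. As a function of block $i$ alone, \eqref{eq:lik} is a positive multiple of $\exp(\langle s,\theta_i\rangle-\theta_i^\top A^{(i)}\theta_i/2)$. The vector $s$ depends on the other blocks, but $A^{(i)}$ does not. By (i) and Tonelli's theorem, replacing $\pi_1$ by $\pi_0$ in block $i$ multiplies the integrated likelihood by at most $e^{\Lambda(A^{(i)})}$. Doing this for every block and using (ii), we get $Q_0\le\delta^{-1/4}Q_1$ as measures.

For an $(\eps,\delta)$-correct learner, (iii) gives $Q_0(\widehat h\le h_0)\ge1/2$ and $Q_1(\widehat h\le h_0)\le5\delta/4$. Hence $1/2\le\frac54\delta^{3/4}$, which is false for $\delta\le1/4$.
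\end{proof}

\begin{lemma}\label{lem:sep}
Under hypothesis $b\in\{0,1\}$, let $\overline W$ be the average of $m$ i.i.d.\ nonnegative variables with mean $\mu_b$ and second moment at most $\Sigma$. Let $\gamma=\mu_1-\mu_0>0$. If $m\gamma^2\ge36\Sigma\xi$, then
\[
\Prob_0(\overline W>\mu_0+\gamma/3)\le1/4,\qquad \Prob_1(\overline W<\mu_1-\gamma/3)\le\delta/4 .
\]
\end{lemma}

\begin{proof}
The first bound follows from Chebyshev's inequality and $\xi\ge1$. For the second, $e^{-x}\le1-x+x^2/2$ for $x\ge0$. The Chernoff bound therefore gives the estimate $\exp(-m\gamma^2/(18\Sigma))\le\delta^2\le\delta/4$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:plug}}\label{sec:pfplug}

We use the exchange argument for D-optimal designs; see \cite{MSTX19}. For $T\ge2d$, choose $x_1,\dots,x_T\in\cX$ to maximize $\det A$. Append any $x\in\cX$ to this list. By the Cauchy--Binet formula, the $T+1$ determinants obtained by deleting one vector sum to $(T+1-d)\det(A+xx^\top)$. Each of them is at most $\det A$, so
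\[
x^\top A^{-1}x\le\frac{d}{T+1-d}\le\frac{2d}{T}.
\]
For the least squares estimate $\widehat\theta$, a union bound gives $\Prob(|h(\widehat\theta)-h(\theta)|>\eps)\le2Se^{-\eps^2T/(4d)}$. \qed

\subsection{Proof of Theorem~\ref{thm:worst}}\label{sec:pfworst}

Let $\nu_0$ be the uniform measure on $\{\pm1\}^d$, and let $\nu_1$ be the empirical measure of the $S$ sampled points. Below, $o(1)$ refers to $d\to\infty$.

\medskip\noindent{\bf Choosing the action set.}
A {\em quadratic threshold set} is a set $\{v\in\{\pm1\}^d:f(v)>0\}$ with $\deg f\le2$. These sets have VC dimension at most $1+d+\binom d2\le d^2$. By the Sauer--Shelah lemma, there are at most $(2^d+1)^{d^2}\le e^{d^3}$ of them. By Hoeffding's inequality, with probability at least $1-2e^{-d^3}$ every such set $H$ satisfies
\begin{equation}\label{eq:disc}
|\nu_1(H)-\nu_0(H)|\le\sqrt{d^3/S}\le S^{-1/8}.
\end{equation}
Fix such an $\cX$. It spans $\R^d$, because for $w\ne0$ the set $\{v:\langle w,v\rangle^2>0\}$ has $\nu_0$-measure at least $1/2$.

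\medskip\noindent{\bf Separation of the values.}
Let $a=20\eps/d$. Under hypothesis $b$, take $\theta=av$ with $v\sim\nu_b$, and let $Q_b$ be the law of the transcript. Under hypothesis $1$ we have $h(\theta)=20\eps$. Under hypothesis $0$,
\[
\Prob(h(\theta)>17\eps)\le S\exp(-0.85^2d/2)=o(1),
\]
since $S\le2^{d/2}$ and $\ln2<0.85^2$. For an $(\eps,\delta)$-correct learner, the event $\{\widehat h>18.5\eps\}$ therefore shows that
\begin{equation}\label{eq:tvlow}
\mathrm{TV}(Q_0,Q_1)\ge1/2-o(1).
\end{equation}

\medskip\noindent{\bf Closeness of the transcripts.}
For a transcript $\omega$, put $R(v,\omega)=\frac{dP_{av}}{dQ_0}(\omega)$, so that $\int R\,d\nu_0=1$. By \eqref{eq:lik}, every set $\{v:R(v,\omega)>t\}$ is a quadratic threshold set. This holds whatever the learner does with its knowledge of $\cX$. Let $B=S^{1/16}$. Integrating \eqref{eq:disc} over $t\in[0,B]$ gives
\[
\frac{dQ_1}{dQ_0}(\omega)\ge\int\min\{R,B\}\,d\nu_1\ge1-\int(R-B)_+\,d\nu_0-S^{-1/16}.
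\]
Since $\mathrm{TV}(Q_0,Q_1)=\E_{Q_0}(1-dQ_1/dQ_0)_+$, we obtain
\[
\mathrm{TV}(Q_0,Q_1)\le\Prob(R>B)+S^{-1/16},
\]
where $(v,\omega)$ has its joint law under hypothesis $0$.

Under that law, $\E\ln R$ is the mutual information $I(v;\omega)$. Also $\E(-\ln R)_+\le1$, because $x\ln(1/x)\le1$. Let $v^{(i)}$ be $v$ with its $i$th entry set to zero. The entries of $v$ are independent, so
\[
I(v;\omega)\le\sum_iI(v_i;\omega\mid v_{-i})\le\sum_i\E\,\mathrm{KL}(P_{av}\,\|\,P_{av^{(i)}})=\frac{da^2T}{2}=\frac{200\,\eps^2T}{d}.
\]
Markov's inequality for $(\ln R)_+$ now gives
\[
\mathrm{TV}(Q_0,Q_1)\le\frac{3200\,\eps^2T}{d\ln S}+o(1).
\]
Together with \eqref{eq:tvlow}, this proves the theorem. \qed

\subsection{Proof of Theorem~\ref{thm:lqub}}\label{sec:pflqub}

If $\xi>d$, then $\mathcal R=d\xi/\eps^2$ and \eqref{eq:general} applies. Assume $\xi\le d$. Let $L=(\frac1d\sum_i|u_i|^r)^{1/r}$, so that $h(\theta)=\eta L$. We show that, with probability at least $1-\delta$,
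\begin{equation}\label{eq:goal}
|\widehat\mu-L^r|\lesssim(1+L)^{r-1}.
\end{equation}
This suffices. Indeed, let $\widehat L=(\widehat\mu_+)^{1/r}$. Then $|\widehat\mu-L^r|\ge|\widehat L-L|\max\{\widehat L,L\}^{r-1}$, and $\max\{\widehat L,L\}\ge(1+L)/2$ whenever $|\widehat L-L|>1$. So \eqref{eq:goal} gives $|\widehat L-L|\le C$, and $|\widehat h-h(\theta)|\le C\eta\le\eps$.

Write $E_jg=\frac1d\sum_i\E g(u_i+\sigma_jZ)$. The summands of $\widehat E_jg$ are independent and their weights are at most $2/s_j$. Hence
\begin{equation}\label{eq:strat}
\E\,\widehat E_jg=E_jg,\qquad \mathrm{Var}(\widehat E_jg)\le\frac2{s_j}E_jg^2 .
\end{equation}
We will use repeatedly that $K^{r-1}\le2$. This follows from $K\le q$ and $r-1=1/(q-1)$.

\medskip\noindent{\bf Bias.}
Since $\sigma_{j+1}^2=4\sigma_j^2$, we have $E_jD_j=E_j\Phi_j-E_{j+1}\Phi_{j+1}$. The sum telescopes, and $\E\widehat\mu=E_0(\Phi_0+\rho)$. The bound $1-\cos\omega\ge\omega^2/3$ on $[0,1]$ gives $c_r\le3(2-r)$. For $Y\sim\cN(z,K)$ we have $\E\cos\omega Y=e^{-K\omega^2/2}\cos\omega z$. So by \eqref{eq:fourier},
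\[
\E\big[|Y|^r+\rho(Y)\big]-|z|^r=c_r\int_1^\infty\big(1-e^{-K\omega^2/2}\big)\frac{\cos\omega z}{\omega^{1+r}}\,d\omega .
\]
Therefore $|\E\widehat\mu-L^r|\le3$. It remains to control the fluctuations of the three parts of $\widehat\mu$.

\medskip\noindent{\bf The bias correction.}
By convexity, $e^{K\omega^2/2}-1\le\omega^2e^{K/2}$ on $[0,1]$, so $|\rho|\le3e^{K/2}$. Also $s_0\ge e^{K-1}\xi$, because $d=N\xi\ge e^{K-1}\xi$. By Hoeffding's inequality, $|\widehat E_0\rho-E_0\rho|\le C$ with probability at least $1-\delta/3$.

\medskip\noindent{\bf The intermediate levels.}
Let $\tau_j=(j+1)\sigma_j\ge1$. The functions $\Phi_j(y)$ and $|y|^r$ differ by at most $(2t_j)^r$. By Jensen's inequality,
\[
0\le\E|y+\sigma Z|^r-|y|^r\le(y^2+\sigma^2)^{r/2}-|y|^r\le\sigma^r .
\]
It follows that
\begin{equation}\label{eq:sup}
\|D_j\|_\infty\lesssim\tau_j^2 .
\end{equation}

For the second moment, let $Y=z+\sigma_jZ$ and $W_j=\sigma_j(|Z|-j)_+$. The Gaussian tail bound gives $(\E W_j^4)^{1/4}\lesssim\sqrt K$, uniformly in $j$. From the definition of $\psi_j$,
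\begin{equation}\label{eq:psi}
\big|\psi_j(Y)-|z|\big|\le t_j+\sigma_j|Z|,\qquad \psi_j(Y)\le2(|z|+W_j).
\end{equation}
The mean value theorem and the Cauchy--Schwarz inequality then give
\[
\E\big(\Phi_j(Y)-|z|^r\big)^2\lesssim\tau_j^2\,(|z|+\sqrt K)^{2r-2}\lesssim\tau_j^2\,(1+|z|)^{2r-2}.
\]
Now $D_j(Y)$ is the conditional expectation given $Y$ of $\Phi_j(Y)-\Phi_{j+1}(Y')$, where $Y'\sim\cN(z,\sigma_{j+1}^2)$. So $\E D_j(Y)^2$ obeys the same bound. Averaging over $z=u_i$ and using $2r-2\le r$, we obtain
\begin{equation}\label{eq:var}
E_jD_j^2\lesssim\tau_j^2\,(1+L)^{2r-2}.
\end{equation}

For $j<J$ we have $s_j\ge\xi\tau_j^2(j+1)^2$. By \eqref{eq:strat}, \eqref{eq:sup} and \eqref{eq:var}, the variable $\sum_{j<J}\widehat E_jD_j$ is a sum of independent terms bounded by $C/\xi$, with total variance at most $C(1+L)^{2r-2}/\xi$. By Bernstein's inequality, it is within $C(1+L)^{r-1}$ of its mean with probability at least $1-\delta/3$.

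\medskip\noindent{\bf The last level.}
At level $J$ every coordinate is observed. We have $\sigma_J^2\xi\le4d$. For $J\ge1$ this follows from $s_{J-1}<d$, and for $J=0$ from $K\le N$.

Let $H=(\widehat E_J\Phi_J)^{1/r}$ and $\overline H=(\E H^r)^{1/r}$. The function $\psi_J$ is $2$-Lipschitz and $r\le2$. So $H$ is a Lipschitz function of the $d$ standardized noise variables, with constant $2\sigma_J/\sqrt d\le4/\sqrt\xi$. The Gaussian Poincar\'e inequality gives $\E H\le\overline H\le\E H+4$. Gaussian concentration then gives $|H-\overline H|\le C$ with probability at least $1-\delta/3$. By \eqref{eq:psi}, $\overline H\lesssim L+\sqrt K$. On that event,
\[
|\widehat E_J\Phi_J-E_J\Phi_J|=|H^r-\overline H^{\,r}|\lesssim(L+\sqrt K)^{r-1}\lesssim(1+L)^{r-1}.
\]
This completes the proof of \eqref{eq:goal}.

\medskip\noindent{\bf Number of rounds.}
By Lemma~\ref{lem:parallel} with $\alpha=s_j^{-1/q}$, level $j$ takes at most $2s_j+s_j^{2/q}/(a\sigma_j)^2$ rounds. We have $\sum_{j\le J}s_j\le4d$ and $s_j^{2/q}\lesssim\xi^{2/q}4^{2j/q}(j+1)^4$. The total is therefore at most
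\[
8d+\frac{C\,d^{2/r}\xi^{2/q}}{\eta^2K}\sum_{j\ge0}(j+1)^44^{-\kappa j}\;\lesssim\;d+\kappa^{-5}\mathcal R .
\]
Finally $d\lesssim\mathcal R$, because $N^\kappa\gtrsim K$. To see this, note that $K\le4$ when $q\le4$, and that $N^\kappa\ge\sqrt N$ when $q\ge4$. \qed

\subsection{Proof of Theorem~\ref{thm:lqlb}}\label{sec:pflqlb}

Let $C_0$ be a large absolute constant. If $N\le C_0\kappa^{-3}$, then $N^\kappa\lesssim1$ and \eqref{eq:general} gives the claim. Assume $N>C_0\kappa^{-3}$, so that $N=d/\xi$. We apply Lemma~\ref{lem:path} with $m=d$ and $k=1$.

\medskip\noindent{\bf Constructing the priors.}
Take $\lambda_0,\lambda_1$ from Lemma~\ref{lem:moments} with $n=\lceil K\rceil+2\ge3$. Let $\nu_b$ be the symmetric measure on $[-1,1]$ whose image under $z\mapsto z^2$ is $\lambda_b$. The moments of $\nu_0$ and $\nu_1$ agree through order $2n+1$. Let $\zeta$ be the probability measure with mass $\frac{31}{2}\,2^{-5i}$ at each of the points $\pm2^i$, $i\ge1$. Define
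\[
\widetilde\pi_b=\frac{\nu_b+\nu_0+\nu_1}{30}+\beta\zeta,
\]
where $\beta\ge1/2$ makes the total mass one. The shared terms give $\widetilde\pi_0\le2\widetilde\pi_1$, which will handle heavily measured coordinates. The tail of $\zeta$ will handle the others. The prior $\pi_b$ is $\widetilde\pi_b$ dilated by a factor $a$, chosen next.

\medskip\noindent{\bf Separation of the values.}
Under $\widetilde\pi_b$, the variable $|z|^r$ has second moment at most $32$ and mean $\mu_b\le6$. Since $n\le K+3\le q+3$, we have $n^{r-1}\le5$. Using also $2-r\ge\kappa$, Lemma~\ref{lem:moments} gives
\[
\gamma=\mu_1-\mu_0\ge\frac{2-r}{60}(2n)^{-r}\gtrsim\frac\kappa K .
\]
The condition $d\gamma^2\ge36\cdot32\,\xi$ of Lemma~\ref{lem:sep} holds when $C_0$ is large, because $K^2\lesssim N^{1/3}$.

We have $h(\theta)=ad^{1/r}\,\overline W^{1/r}$, where $\overline W$ is the average of the $|\theta_i/a|^r$. The derivative of $x^{1/r}$ is at least $1/5$ on $(0,6]$. So the two thresholds in Lemma~\ref{lem:sep} correspond to values of $h$ that differ by at least $ad^{1/r}\gamma/15$. Condition (iii) therefore holds with
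\[
a=\frac{60\,\eps}{\gamma\,d^{1/r}} .
\]

\medskip\noindent{\bf Bounding the likelihood ratio.}
Let $\phi(z)=e^{sz-vz^2/2}$ and $\widetilde F_b=\int\phi\,d\widetilde\pi_b$. We claim that, for all $s\in\R$ and $v\ge0$,
\begin{equation}\label{eq:ratio}
\widetilde F_0\le\big(1+(30v/n)^{K/2}\big)\widetilde F_1 .
\end{equation}
If $30v\ge n$, this follows from $\widetilde\pi_0\le2\widetilde\pi_1$. If $v=0$, the two integrals are both $1$ or both infinite.

In the remaining case, choose a power of two $R$ with $\frac12\sqrt{n/v}<R\le\sqrt{n/v}$. Then $R\ge2$. On the complex circle $|z|=R$ we have $|\phi(z)|\le e^{|s|R+vR^2/2}$. By Cauchy's estimate, on $[-1,1]$ the function $\phi$ is within $2R^{-2n-2}e^{|s|R+vR^2/2}$ of its Taylor polynomial of degree $2n+1$. The measure $\widetilde\pi_0-\widetilde\pi_1$ annihilates that polynomial and has total variation norm at most $1/3$. Hence
\[
|\widetilde F_0-\widetilde F_1|\le R^{-2n-2}e^{|s|R+vR^2/2}.
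\]
On the other hand, one of the atoms of $\zeta$ at $\pm R$ gives $\widetilde F_1\ge R^{-5}e^{|s|R-vR^2/2}$. The dependence on $s$ cancels in the quotient:
\[
\frac{|\widetilde F_0-\widetilde F_1|}{\widetilde F_1}\le R^{3-2n}e^{vR^2}\le(e/R)^n\le(4e^2v/n)^{n/2}\le(30v/n)^{K/2}.
\]
This proves \eqref{eq:ratio}. So condition (i) holds with $\Lambda(V)=(30a^2V/n)^{K/2}$.

\medskip\noindent{\bf Summing over the coordinates.}
By the triangle inequality in $\ell_{q/2}$, the diagonal of $A$ has $\ell_{q/2}$ norm at most $\sum_t\|x_t\|_q^2\le T$. Since $K\le q$, the power mean inequality gives
\[
\sum_i\Lambda(A_{ii})\le d\,\Big(\frac{30a^2T}{n\,d^{2/q}}\Big)^{K/2}.
\]
Thus condition (ii) holds for every $T$ up to
\[
\frac{n\,d^{2/q}}{30a^2}\,(4N)^{-2/K}\;\gtrsim\;\frac{n\gamma^2d^2}{\eps^2}\,N^{-2/q}\;\gtrsim\;\kappa^2\,\mathcal R .
\]
Here we used that either $K=q$ or $N^{2/K}\le e^2$. Lemma~\ref{lem:path} completes the proof. \qed

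\subsection{Proof of Theorem~\ref{thm:produb}}\label{sec:pfprodub}

\noindent{\bf Number of rounds.}
Apply Lemma~\ref{lem:parallel} with $\alpha=1$ and one vector $e_i$ of norm at most one in each block. It provides independent observations $\cN(\langle e_i,u_i\rangle,\sigma^2)$ in all blocks, using $2m+(a\sigma)^{-2}$ rounds.

Step 1 runs the learner of \eqref{eq:ball}, with accuracy $1$, on each vector $u_i/\sqrt K$. This takes $O(kK)$ parallel measurements with $\sigma=\sqrt K$. Steps 2 and 3 take $k'\lesssim k+K$ parallel measurements with $\sigma=1$. Since $K^3\lesssim m$, the total number of rounds is at most a constant times
\[
mkK+\frac{k+K}{a^2}\;\lesssim\;\frac{m^2(k+K)}{\eps^2K^2}.
\]

\medskip\noindent{\bf Accuracy.}
We have $\Prob(\|g\|_2^2>2k+3x)\le e^{-x}$, so the algorithm stops in step 2 with probability at most $1/16$. At this price we may analyze the ideal procedure that always receives $Y=\langle g,u_i\rangle+Z$. With probability at least $15/16$, every pilot estimate is within $\sqrt K$ of its target. Condition on pilot values with this property. The $\widehat L_i$ are then independent.

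\medskip\noindent{\bf Case 1: $\widetilde L_i\le K^2$.}
Here $L_i\le2K^2$ and $Y\sim\cN(0,1+L_i^2)$. By Lemma~\ref{lem:scale}, the bias of $\widehat L_i$ is $O(1/K)$. Its variance is $O(K^4+e^{K/2})=O(m/K^2)$.

\medskip\noindent{\bf Case 2: $\widetilde L_i>K^2$.}
Here $L_i\le2\widetilde L_i$, $j\le2\widetilde L_i^2$ and $\tau^2\le2j/k$. Let $\Pi$ be the projection onto the span of the frame. The variable $\frac kj\|\Pi u_i\|_2^2$ has mean $L_i^2$ and variance $\frac{2(k-j)}{j(k+2)}L_i^4$. This variance vanishes if $j=k$, and otherwise $j\ge\widetilde L_i^2$. So $\E U=L_i^2$ and
\[
\mathrm{Var}(U)=\frac{2(k-j)}{j(k+2)}L_i^4+\frac{k^2}{j^2}\Big(4\tau^2\,\frac jkL_i^2+2j\tau^4\Big)\lesssim\widetilde L_i^2 .
\]
Hence $\widehat L_i$ has variance $O(1)$ and bias $(L_i-\widetilde L_i)^2/(2\widetilde L_i)\le1/(2K)$.

\medskip
Summing over the blocks, both the bias and the standard deviation of $\sum_i\widehat L_i$ are $O(m/K)$. By Chebyshev's inequality, $|\widehat h-h(\theta)|\le Cam/K=C\eta\le\eps$ with conditional probability at least $7/8$. The three failure probabilities sum to $1/4$. \qed

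\subsection{Proof of Theorem~\ref{thm:prodlb}}\label{sec:pfprodlb}

If each $\theta_i$ is a multiple of the first basis vector, the problem is the one on $[-1,1]^m$. Theorem~\ref{thm:lqlb} with $q=\infty$ therefore gives the term $m^2/(\eps^2K)$. It remains to prove the lower bound $m^2k/(\eps^2K^2)$. By \eqref{eq:general}, we may assume that $m$ exceeds a large constant.

\medskip\noindent{\bf Constructing the priors.}
Take $\lambda_0,\lambda_1$ from Lemma~\ref{lem:moments} with $n=\lceil\log_2m\rceil+4$. Let $\nu_b$ be $\lambda_b/10$ plus an atom at $3$ that makes the total mass one. This atom has mass at least $1/2$. Define the Gaussian scale mixtures
\[
\pi_b=\int\cN(0,a^2yI_k)\,d\nu_b(y).
\]

\medskip\noindent{\bf Separation of the values.}
The variable $\|\theta_i\|_2/(a\sqrt k)$ has second moment at most $3$. A standard Gaussian vector in $\R^k$ has expected norm at least $\sqrt k/2$. So by Lemma~\ref{lem:moments} with $s=1/2$, the two means of this variable differ by some $\gamma\ge1/(80n)$. For large $m$, Lemma~\ref{lem:sep} applies and gives condition (iii) of Lemma~\ref{lem:path} with
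\[
a=\frac{12\,\eps}{\gamma\,m\sqrt k}.
\]

\medskip\noindent{\bf Bounding the likelihood ratio.}
Suppose that the eigenvalues $v_1,\dots,v_k$ of $a^2V$ sum to at most $1/12$. Let $s_1,\dots,s_k$ be the coordinates of $as$ in an orthonormal eigenbasis. Then $F_b(s,V)=\int\phi\,d\nu_b$, where
\[
\phi(y)=\prod_{j=1}^k(1+yv_j)^{-1/2}\exp\Big(\frac{y\,s_j^2}{2(1+yv_j)}\Big).
\]
This function is holomorphic for $|y|<12$. For $|y|=2$ and $0\le v\le1/12$,
\[
\Big|\frac{y}{1+yv}\Big|\le\frac{2}{1-2v}\le\frac{3}{1+3v},\qquad \frac{1+3v}{|1+yv|}\le1+6v .
\]
Hence $|\phi(y)|\le e^{1/4}\phi(3)\le2\phi(3)$ on that circle. By Cauchy's estimate, on $[0,1]$ the function $\phi$ is within $2^{1-n}\phi(3)$ of its Taylor polynomial of degree $n$. The measure $\nu_1-\nu_0$ annihilates that polynomial and has total variation norm at most $1$. Since $F_1\ge\phi(3)/2$, we obtain
\[
F_0\le(1+2^{2-n})F_1\le e^{1/(4m)}F_1 .
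\]

So condition (i) holds with $\Lambda(V)=1/(4m)$ when $a^2\,\mathrm{tr}\,V\le1/12$, and $\Lambda(V)=\infty$ otherwise. Every sequence of actions has $\mathrm{tr}\,A^{(i)}\le T$, so condition (ii) holds for $T\le1/(12a^2)$. Lemma~\ref{lem:path} gives $T^*\gtrsim a^{-2}\gtrsim m^2k/(\eps^2K^2)$. \qed

\section{Conclusion}

The logarithmic saving on the hypercube comes from its product structure. For a general action set, estimating the optimal value can cost order $d^2/\eps^2$ samples, which is enough to estimate the reward of every action. Between the Euclidean ball and the hypercube, the $\ell_q$ balls realize every exponent of $d$ from one to two.

Several questions remain. Our constants on $B_q^d$ deteriorate as $q\downarrow2$, and a rate that is uniform down to $q=2$ must account for the gain from adaptivity at that endpoint. We have not treated $1<q<2$, and for products of balls we have only treated fixed confidence. Finally, we do not know a geometric quantity that determines the cost for every action set, which is the first question in \cite[Section~8]{Mei26}.

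\begin{thebibliography}{JVHW15}

\bibitem[ACD13]{ACD13} E. Arias-Castro, E. J. Cand\`es and M. A. Davenport. On the fundamental limits of adaptive sensing. {\em IEEE Transactions on Information Theory}, 59, 2013.

\bibitem[AKO11]{AKO11} A. Andoni, R. Krauthgamer and K. Onak. Streaming algorithms via precision sampling. In {\em FOCS}, 2011.

\bibitem[BLM13]{BLM13} S. Boucheron, G. Lugosi and P. Massart. {\em Concentration Inequalities}. Oxford University Press, 2013.

\bibitem[CCT20]{CCT20} O. Collier, L. Comminges and A. B. Tsybakov. On estimation of nonsmooth functionals of sparse normal means. {\em Bernoulli}, 26, 2020.

\bibitem[CL11]{CL11} T. T. Cai and M. G. Low. Testing composite hypotheses, Hermite polynomials and optimal estimation of a nonsmooth functional. {\em Annals of Statistics}, 39, 2011.

\bibitem[DL93]{DL93} R. A. DeVore and G. G. Lorentz. {\em Constructive Approximation}. Springer, 1993.

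\bibitem[DMNS06]{DMNS06} C. Dwork, F. McSherry, K. Nissim and A. Smith. Calibrating noise to sensitivity in private data analysis. In {\em TCC}, 2006.

\bibitem[Gil08]{Gil08} M. B. Giles. Multilevel Monte Carlo path simulation. {\em Operations Research}, 56, 2008.

\bibitem[HV93]{HV93} T. S. Han and S. Verd\'u. Approximation theory of output statistics. {\em IEEE Transactions on Information Theory}, 39, 1993.

\bibitem[JVHW15]{JVHW15} J. Jiao, K. Venkat, Y. Han and T. Weissman. Minimax estimation of functionals of discrete distributions. {\em IEEE Transactions on Information Theory}, 61, 2015.

\bibitem[Kri26]{Kri26} D. Krieg. Randomized versus deterministic optimization for convex and symmetric input classes. arXiv:2611.37642, 2026.

\bibitem[KVB20]{KVB20} W. Kong, G. Valiant and E. Brunskill. Sublinear optimal policy value estimation in contextual bandits. In {\em AISTATS}, 2020.

\bibitem[LNS99]{LNS99} O. Lepski, A. Nemirovski and V. Spokoiny. On estimation of the $L_r$ norm of a regression function. {\em Probability Theory and Related Fields}, 113, 1999.

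\bibitem[Mei26]{Mei26} A. Meisami. Optimal-value estimation in linear bandits: geometry, randomization, and adaptivity. arXiv:2612.11476, 2026.

\bibitem[MSTX19]{MSTX19} V. Madan, M. Singh, U. Tantipongpipat and W. Xie. Combinatorial algorithms for optimal design. In {\em COLT}, 2019.

\bibitem[MXJ26]{MXJ26} A. Maiti, Y. Xu and K. Jamieson. On the power of adaptivity for $\eps$-best arm identification in linear bandits. arXiv:2605.15663, 2026.

\bibitem[Tsy09]{Tsy09} A. B. Tsybakov. {\em Introduction to Nonparametric Estimation}. Springer, 2009.

\bibitem[WY16]{WY16} Y. Wu and P. Yang. Minimax rates of entropy estimation on large alphabets via best polynomial approximation. {\em IEEE Transactions on Information Theory}, 62, 2016.

\bibitem[Wyn75]{Wyn75} A. D. Wyner. The common information of two dependent random variables. {\em IEEE Transactions on Information Theory}, 21, 1975.

\end{thebibliography}
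\end{document}
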